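\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}_\Xi}
\newcommand{\wei}{\mathscr{L}}
\newcommand{\rxi}{\overline{\mathcal{R}}{}^{\wei}}
\newcommand{\Area}{\textup{Area}}
\newcommand{\pr}{\operatorname{pr}}
\newenvironment{pf}{\par Proof -- \ignorespaces}{\qed\par\medskip}

\title{Left cells and Vogan classes in type $B_n$: a short proof}
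\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howse has shown that the left cells of type $B_n$ coincide with certain Vogan classes when the weights satisfy $b/a\ges n-1$. We give a short proof, using the corners of Young diagrams and the reduction of a cell module modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

A weight function on a Coxeter group determines a partition of the group into left cells, each of which carries a module for the Iwahori--Hecke algebra; see Kazhdan--Lusztig \cite{KL} and Lusztig \cite{L}. In type $A$ this partition has two combinatorial descriptions, one by recording tableaux and one by Vogan's generalised $\tau$-invariant \cite{Vogan}. Bonnaf\'e and Geck \cite{BG} extended that invariant to unequal parameters, and named its fibres {\em Vogan classes}.

Let $W_n$ be the Coxeter group of type $B_n$, where $n\ges2$, with generators $S=\{t,s_1,\ldots,s_{n-1}\}$ and positive weights $\wei(t)=b$, $\wei(s_i)=a$. In the {\em asymptotic case} $b/a>n-1$, Bonnaf\'e--Iancu \cite{BI} and Bonnaf\'e \cite{BonAsy} described the cells by bitableaux. Howse \cite{Howse} introduced a descent set $\rxi$ and a collection $\Xi$ of two maps whose Vogan classes are the left cells, both in that case and in the {\em intermediate case} $b/a=n-1$. From this theorem, Howse and Pietraho \cite{HP} deduced the description of the intermediate left cells conjectured in \cite{BGIL}.

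The only proof of the theorem known to us is the original one. It develops reduced expressions for an exceptional set $\Area_n\subseteq W_n$, classifies the $\Xi$-orbits, and compares Vogan classes through several cases. It also imports two cell relations of Bonnaf\'e \cite{BonKLB}, each resting on its own computation in the Kazhdan--Lusztig basis. The first keeps an asymptotic left cell in one piece at $b/a=n-1$, and the second joins two such cells together.

We shorten this in two ways. First, two recording bitableaux occurring in one Vogan class can differ only in the position of $n$. Since the addable and removable boxes of a diagram alternate, there is just one way for them to differ, and one Knuth move confines it to $\Area_n$. Second, Bonnaf\'e's second computation is unnecessary. The coefficient behind his first relation is odd, as we prove by a short count, and the nilpotence of the ideal generated by $1+t$ in $\F_2W_n$ then forces the cells to join. We assume no result from \cite{Howse} or \cite{BonKLB}. Apart from general facts, we quote only the results on asymptotic cells and cellular maps that are needed to set up the Vogan classes.

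Sections 2 and 3 contain the background. Section 4 holds all of the calculations in the Iwahori--Hecke algebra. The maps in $\Xi$ are defined in Section 5, and Section 6 completes the proof of the following result.

\begin{theorem*}
(Howse \cite{Howse}) If $b/a\ges n-1$, then the left cells of $W_n$ are exactly its left Vogan $(\Xi,\rxi)$-classes.
\end{theorem*}

The proof also recovers the explicit list of these cells.

\section{Cells and $M$-polynomials}

Let $(W,S,\wei)$ be a finite Coxeter system with positive integer weights, length function $\ell$, identity $e$ and Bruhat order $\les$. For $I\subseteq S$, let $X_I$ be the set of distinguished left coset representatives of $W_I$, and put $\pr_I(xu):=u$ for $x\in X_I$ and $u\in W_I$. We use two standard facts about Bruhat intervals; see \S\S\,2.5 and 2.7 of \cite{BB}, and Lemma 9.10 of \cite{L}.
\begin{itemize}
\item[(B1)] (Verma) If $y<w$, then $[y,w]$ has even cardinality.
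\item[(B2)] If $d$ is the shortest element of $W_Id$ and $u\les u'$ in $W_I$, then right multiplication by $d$ is an isomorphism of posets $[u,u']\to[ud,u'd]$.
\end{itemize}

Set $\cA:=\Z[v,v^{-1}]$ and $\cA_{<0}:=v^{-1}\Z[v^{-1}]$. The Iwahori--Hecke algebra $\IH$ has an $\cA$-basis $(T_w)$, with $(T_s-v^{\wei(s)})(T_s+v^{-\wei(s)})=0$ for $s\in S$. Its Kazhdan--Lusztig basis is $C_w=\sum_{z\les w}p_{z,w}T_z$, where $p_{w,w}=1$ and $p_{z,w}\in\cA_{<0}$ for $z<w$. In particular, $C_s=T_s+v^{-\wei(s)}$. By Proposition 5.4 and Theorem 6.6 of \cite{L},
\begin{equation}\label{low}
p_{z,w}\in v^{\wei(z)-\wei(w)}\,(1+v\Z[v])\qquad\text{for }z\les w,
\end{equation}
\begin{equation}\label{mult}
C_sC_w=\begin{cases}(v^{\wei(s)}+v^{-\wei(s)})\,C_w&\text{if }sw<w,\\[2pt]
C_{sw}+\sum_{z\,:\,sz<z<w}M^s_{z,w}C_z&\text{if }sw>w.\end{cases}
\end{equation}
By Proposition 6.3 of \cite{L}, the elements $M^s_{z,w}\in\cA$ are invariant under $v\mapsto v^{-1}$, and for $sz<z<w<sw$ they satisfy
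\begin{equation}\label{rec}
\sum_{z\les u<w,\ su<u}p_{z,u}M^s_{u,w}\ \equiv\ v^{\wei(s)}p_{z,w}\pmod{\cA_{<0}}.
\end{equation}

The preorder $\les_L$ is generated by declaring $z\les_Lw$ whenever $C_z$ occurs in some $C_sC_w$. The classes of the associated equivalence relation $\sim_L$ are the {\em left cells}; their inverses are the {\em right cells}, with relation $\sim_R$. A left cell $\Ga$ affords an $\IH$-module $[\Ga]$ with basis $(e_w)_{w\in\Ga}$, on which $C_s$ acts by (\ref{mult}) with the terms outside $\Ga$ omitted.

\begin{theorem}\label{induction}
(Geck, Theorem 1 of \cite{GeckInd}) If $y\sim_Lw$, then $\pr_I(y)$ and $\pr_I(w)$ lie in the same left cell of $W_I$.
\end{theorem}

\section{Signed permutations}

\subsection{Bitableaux}
We regard $W_n$ as the group of signed permutations, with $t=(1,-1)$ and $s_i=(i,i+1)(-i,-i-1)$, and we put $t_j:=(j,-j)$. The {\em entries} of $w$ are $w(1),\ldots,w(n)$. Recall that
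\[ws_i<w\iff w(i)>w(i+1),\qquad\quad wt_j<w\iff w(j)<0.\]
The number $\ell_t(w)$ of negative entries equals the number of occurrences of $t$ in a reduced expression for $w$. Hence $\ell_t$ is monotone for the Bruhat order.

Apply Robinson--Schensted row insertion to the positive entries of $w$, and separately to the absolute values of its negative entries. The results are the positive and negative components of the {\em insertion bitableau} $A(w)$. The {\em recording bitableau} $B(w)$ has the label $i$ in the box created by $w(i)$. The map $w\mapsto(A(w),B(w))$ is a bijection onto the pairs of standard bitableaux of size $n$ and equal shape, and $A(w^{-1})=B(w)$; see \S\,3 of \cite{BI}.

Set $J:=S\setminus\{t\}$ and $K:=S\setminus\{s_{n-1}\}$, so that $W_J=\mathfrak S_n$ and $W_K=W_{n-1}$. The entries of the permutation $\pr_J(w)$ are in the same relative order as those of $w$. We obtain $\pr_K(w)$ by deleting $w(n)$ and renumbering the remaining absolute values, keeping their order and the signs. Thus $B(\pr_K(w))$ is $B(w)$ without the box labelled $n$.

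\begin{theorem}\label{asy}
(\S\,5 of \cite{KL}; Theorem 7.7 of \cite{BI}; Corollaries 3.6 and 5.2 of \cite{BonAsy}) In $\mathfrak S_n$, and in $W_m$ when $b/a>m-1$, the left cells are the fibres of $B$ and the right cells are the fibres of $A$.
\end{theorem}

Suppose $w(i)$ and $w(i+1)$ have the same sign. By the row bumping lemma (\S\,1.1 of \cite{Fulton}), if $|w(i)|<|w(i+1)|$ then $i+1$ lies strictly right of and weakly above $i$ in $B(w)$; otherwise it lies weakly left of and strictly below $i$. Define the {\em value} of the box in row $r$ and column $c$ to be $\pm(n+c-r)$, with the sign of its component. Then, whatever the signs of the entries,
\begin{equation}\label{value}
w(i)<w(i+1)\iff\text{in $B(w)$, box $i$ has smaller value than box $i+1$.}
\end{equation}

\subsection{Knuth moves}
If $w(i),w(i+1),w(i+2)$ is not monotone, then the largest and smallest of these three entries are adjacent. The {\em Knuth move at $i$} exchanges them. It commutes with $\pr_J$. For unsigned permutations, we have the following classical facts; see Theorem 6 of \cite{Knuth} and Corollary 4.3 of \cite{KL}.
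\begin{itemize}
\item[(K1)] Two permutations are linked by Knuth moves if and only if their insertion tableaux agree.
\item[(K2)] If two permutations have equal recording tableaux and one admits the Knuth move at $i$, then so does the other, and the two results again have equal recording tableaux.
\end{itemize}

\begin{lemma}\label{feet}
Suppose that $n$ lies in one component of $B(w)$, and that $n-1$ and $n-2$ lie at the feet of the last and second last columns, respectively, of the other. Then the Knuth move at $n-2$ sends $w$ to $ws_{n-1}$.
\end{lemma}

\begin{pf}
The entries $w(n-2)$ and $w(n-1)$ have the same sign, with $|w(n-2)|<|w(n-1)|$, and $w(n)$ has the other sign. So $w(n-2)$ is the median of the three.
\end{pf}

Note that in any Young diagram with at least two columns, these two feet can be removed one after the other. They can therefore carry the two largest labels of a standard filling.

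\section{The set $\Area_n$}\label{area}

As in \cite{Howse}, let $\Area_n$ be the set of $w\in W_n$ such that each component of $B(w)$ has at most one column. Equivalently, the positive entries of $w$ decrease and its negative entries increase. Two elements of $\Area_n$ have the same recording bitableau exactly when they have the same sequence of signs.

\begin{definition}
Elements $y,w\in\Area_n$ are {\em partners} if $y(i)$ and $w(i)$ have the same sign for $i<n$, and opposite signs for $i=n$.
\end{definition}

In the rest of this section, $b/a=n-1$. Taking $v^a$ as the indeterminate, we may assume that $a=1$ and $b=n-1$.

\subsection{An odd coefficient}
The next two lemmas adapt \S\S\,2--3 of Bonnaf\'e \cite{BonKLB}, from which we take the recursion, the pair $x,y$ and the description of the interval $[x,y]$. We only need to solve the recursion modulo $2$.

\begin{lemma}\label{lowest}
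Let $tz<z<w<tw$ with $\ell_t(z)=\ell_t(w)$, and suppose that $k:=n-1-\ell(w)+\ell(z)$ is non-negative. Then $M^t_{z,w}\in\cA_{<0}+v^k\Z[v]$. Writing $m_{z,w}$ for the coefficient of $v^k$ in $M^t_{z,w}$, we have
\begin{equation}\label{sum}
\sum_{z\les u<w,\ tu<u}m_{u,w}=1.
\end{equation}
\end{lemma}

\begin{pf}
We use induction on $\ell(w)-\ell(z)$, and work modulo the additive group $\cA_{<0}+v^{k+1}\Z[v]$. As $\ell_t$ is constant on $[z,w]$, differences of weights there are differences of lengths. So $v^{n-1}p_{z,w}\equiv v^k$ by (\ref{low}). Let $z<u<w$ with $tu<u$, and put $j:=\ell(u)-\ell(z)$. Then $p_{z,u}$ lies in $\cA_{<0}$ and has lowest term $v^{-j}$, while $M^t_{u,w}\in\cA_{<0}+v^{k+j}\Z[v]$ by induction. Hence $p_{z,u}M^t_{u,w}\equiv m_{u,w}v^k$. Both claims now follow from (\ref{rec}).
\end{pf}

Fix a fibre $\Ga\subseteq\Area_n$ of $B$ whose elements have $q$ negative entries, where $1\les q\les n-1$. Let $d\in W_n$ have the same sequence of signs, with negative entries $-q,\ldots,-1$ and positive entries $q+1,\ldots,n$, each read from left to right. Then
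\[d^{-1}(1)<\cdots<d^{-1}(q)<0<d^{-1}(q+1)<\cdots<d^{-1}(n),\]
so $d$ is the shortest element of $W_Jd$. Let $\omega_i$ be the longest permutation of $\{i,\ldots,n\}$, and set
\[c:=s_1\cdots s_{q-1},\quad g:=c\,s_{n-1}\cdots s_q,\quad x:=\omega_{q+1}d,\quad y:=gx=c\,\omega_qd.\]

The set $\Ga$ consists of the elements $\pi x$, where $\pi\in\mathfrak S_n$ is increasing on $\{1,\ldots,q\}$ and on $\{q+1,\ldots,n\}$. These $\pi$ are the distinguished left coset representatives of $\mathfrak S_q\times\mathfrak S_{n-q}$. So $\ell(\pi x)=\ell(\pi)+\ell(x)$, and $x$ is the unique shortest element of $\Ga$. The entries of $g$ are
\[2,\ldots,q,\ n,\ 1,\ q+1,\ldots,n-1,\]
so $g$, and hence every suffix of $g$, is such a representative. In particular $y\in\Ga$ and $\ell(y)=\ell(x)+n-1$. We also note that
\begin{equation}\label{signs}
x^{-1}(n)=d^{-1}(q+1)>0,\qquad y^{-1}(n)=d^{-1}(q)<0.
\end{equation}

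\begin{lemma}\label{odd}
We have $tx<x<y<ty$, and the constant term of $M^t_{x,y}$ is odd. Consequently $x\sim_Ly$.
\end{lemma}

\begin{pf}
The elements $c$ and $\omega_q$ involve disjoint sets of generators. By (B2) and the subword property, $(\alpha,\beta)\mapsto z=\alpha\beta d$ is an isomorphism of posets
\[[e,c]\times[\omega_{q+1},\omega_q]\longrightarrow[x,y].\]
Now $tz>z$ means $z^{-1}(1)>0$, that is, $\beta^{-1}\alpha^{-1}(1)>q$. If $\alpha\neq c$, then $\alpha^{-1}(1)$ is less than $q$, and so is fixed by $\beta$. If $\alpha=c$, then $\alpha^{-1}(1)=q$, and $\beta^{-1}(q)>q$ unless $\beta$ fixes $q$, which happens only for $\beta=\omega_{q+1}$. Thus $tz>z$ if and only if $z>cx$.

It follows that $Z:=\{z\in[x,y]:tz<z\}$ contains $x$ but not $y$, and is closed downwards in $[x,y]$. Its cardinality $|[x,y]|-|[cx,y]|+1$ is odd by (B1). Summing (\ref{sum}) over $z\in Z$, with $w=y$, and using (B1) again, we find
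\[|Z|=\sum_{u\in Z}|[x,u]|\,m_{u,y}\equiv m_{x,y}\pmod 2.\]
As $\ell(y)-\ell(x)=n-1$, the odd number $m_{x,y}$ is the constant term of $M^t_{x,y}$. So $x\les_Ly$ by (\ref{mult}). The same formula gives $y\les_Lx$, since $x$ is a suffix of $y$.
\end{pf}

\subsection{Reduction modulo $2$}

\begin{proposition}\label{notcell}
The set $\Ga$ is not a left cell when $b/a=n-1$.
\end{proposition}

\begin{pf}
Suppose that it is. Setting $v=1$ and reducing modulo $2$ turns $[\Ga]$ into an $\F_2W_n$-module, on which $C_s$ acts as $1+s$. Each $M$-polynomial, being invariant under $v\mapsto v^{-1}$, reduces to its constant term.

Let $z\in\Ga$ with $\ell(z)\les\ell(y)$, and compute $(1+t)e_z$ from (\ref{mult}). It is zero if $tz<z$. Otherwise it is the sum of the terms $M^t_{u,z}e_u$ with $u\in\Ga$, because $\ell_t(tz)\neq q$. By Lemma~\ref{lowest}, such a term vanishes unless $\ell(z)-\ell(u)\ges n-1$, which forces $u=x$ and $\ell(z)=\ell(y)$. With Lemma~\ref{odd}, this gives
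\[(1+t)e_y=e_x,\qquad(1+t)e_z=0\ \text{ if }\ \ell(z)<\ell(y).\]
Let $h:=(1+s_1)\cdots(1+s_{q-1})\,(1+s_{n-1})\cdots(1+s_q)$. Since $\pi x\in\Ga$ for every suffix $\pi$ of $g$, formula (\ref{mult}) shows that $he_x$ is $e_y$ plus a sum of vectors $e_z$ with $\ell(z)<\ell(y)$. Therefore
\[(1+t)h\,e_x=e_x.\]

However, $(1+t)h$ is nilpotent. Indeed, we have $w(1+t_i)=(1+t_{|w(i)|})w$ for $w\in W_n$, so $((1+t)h)^{n+1}$ is a sum of terms each beginning with $n+1$ factors taken from $1+t_1,\ldots,1+t_n$. These factors commute and have square zero in $\F_2W_n$, so every term vanishes. This contradicts $e_x\neq0$.
\end{pf}

\section{The generalised $\tau$-invariant}

From here on, we assume that $b/a\ges n-1$.

\subsection{Vogan classes}
The descent set of \cite{Howse} is
\[\rxi(w):=\{\,s_i:ws_i<w\,\}\cup\{\,t_j:b/a>j-1\text{ and }wt_j<w\,\}.\]
It records the descents $w(i)>w(i+1)$ and the signs of $w(1),\ldots,w(n-1)$. It also records the sign of $w(n)$ if $b/a>n-1$.

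Theorem~\ref{asy} applies to both $W_J$ and $W_K$. For each of these groups, choose any cyclic order on the recording bitableaux of each shape. Let $\ep:W_J\to W_J$ and $\psi:W_K\to W_K$ be the maps that keep $A(u)$ and replace $B(u)$ by its successor, and put $\Xi:=\{(J,\ep),(K,\psi)\}$. For $(I,\delta)\in\Xi$, extend $\delta$ to $W_n$ by $\delta(xu):=x\delta(u)$, where $x\in X_I$ and $u\in W_I$. By construction,
\begin{equation}\label{orbit}
\{\,\delta^k(w):k\in\Z\,\}=\{\,w'\in wW_I:A(\pr_I(w'))=A(\pr_I(w))\,\}.
\end{equation}
Let $\V$ be the group of permutations of $W_n$ generated by $\ep$ and $\psi$.

\begin{definition}
(Bonnaf\'e--Geck, Definition 7.1 of \cite{BG}) We write $y\approx w$ if $\rxi(\nu(y))=\rxi(\nu(w))$ for all $\nu\in\V$. The classes of $\approx$ are the {\em left Vogan $(\Xi,\rxi)$-classes}.
\end{definition}

This agrees with the recursive definition used in \cite{Howse}; see Remark 7.3 of \cite{BG}. Clearly $\V$ preserves $\approx$.

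Both pairs in $\Xi$ are strongly KL-admissible in the sense of \cite{BG}, by Example 2.6 and Theorem 6.3 of Geck \cite{GeckRel}; see also Example 6.8 of \cite{BG}. We use this only through the following consequence.

\begin{theorem}\label{cellular}
(Bonnaf\'e--Geck, Theorem 6.2 of \cite{BG}) Every $\nu\in\V$ maps left cells to left cells, and satisfies $\nu(w)\sim_Rw$ for all $w\in W_n$.
\end{theorem}

\begin{corollary}\label{easy}
If $y\sim_Lw$, then $y\approx w$.
\end{corollary}

\begin{pf}
By Theorem~\ref{cellular}, it suffices to show that $\rxi$ is constant on left cells. By (\ref{value}), $B(w)$ determines $\rxi(w)$, so Theorem~\ref{asy} settles the case $b/a>n-1$. If $b/a=n-1$, then $\rxi(w)$ is determined by $B(\pr_J(w))$ and $B(\pr_K(w))$. These are constant on left cells by Theorems~\ref{induction} and~\ref{asy}.
\end{pf}

\subsection{The fibres of $B$}
The next result is due to Bonnaf\'e \cite{BonKLB}. That Knuth moves suffice to prove it outside $\Area_n$ is an observation of Welsh, reported in \S\,7 of \cite{Howse}.

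\begin{proposition}\label{fibre}
If $B(y)=B(w)$, then $y\sim_Lw$.
\end{proposition}

\begin{pf}
By Theorem~\ref{asy}, we may assume that $b/a=n-1$. Taking inverses, we must show that a fibre $R$ of $A$ lies in a right cell. By (\ref{orbit}) and Theorem~\ref{cellular}, the right cell of an element is unchanged by a Knuth move (take $I=J$), and by an exchange of adjacent entries of opposite signs among the first $n-1$ (take $I=K$).

Consider two elements of $R$ whose last entries have the same sign. In each of them, such exchanges bring all entries of that sign to the right-hand end. By (K1), Knuth moves within the positive block and the negative block then transform one element into the other. This finishes the proof if only one sign occurs. Otherwise, it remains to find two elements of $R$ in one right cell whose last entries have opposite signs.

If a component of the shape has at least two columns, choose $u\in R$ with $B(u)$ as in Lemma~\ref{feet}, and take $u$ and $us_{n-1}$. If not, then $R^{-1}$ is a set $\Ga$ as in \S\,\ref{area}. By (\ref{signs}), we may take the inverses of the two elements in Lemma~\ref{odd}.
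\end{pf}

\section{Vogan $(\Xi,\rxi)$-classes when $b/a\ges n-1$}

We now prove the main theorem. The first lemma is a version of the type $A$ argument of Jantzen (Satz 5.25 of \cite{Jantzen}) and Ariki (\S\,3.4 of \cite{Ariki}), which is also adapted in \S\,8 of \cite{Howse}. We apply it only to $W_J$ and $W_K$, where it needs no case distinctions.

\begin{lemma}\label{parabolic}
If $y\approx w$ and $(I,\delta)\in\Xi$, then $B(\pr_I(y))=B(\pr_I(w))$.
\end{lemma}

\begin{pf}
For a shape $\lam$, let $r(\lam)$ be the sum of the row numbers of its boxes. Let $U_\lam$ be the bitableau obtained by writing $1,2,\ldots$ along successive rows, positive component first. Let $\lam$ and $\mu$ be the shapes of $B(\pr_I(y))$ and $B(\pr_I(w))$; by symmetry, assume that $r(\lam)\les r(\mu)$. The map $\delta$ acts on these bitableaux by a permutation that is transitive on each shape. Applying a power of $\delta$ to both elements, we may therefore assume that $B(\pr_I(y))=U_\lam$. Put $U:=B(\pr_I(w))$.

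As $\rxi(y)=\rxi(w)$, the elements $\pr_I(y)$ and $\pr_I(w)$ have the same signs and descents. So each label lies in the same component of $U$ as of $U_\lam$. Moreover, by the row bumping lemma, the labels from any one row of $U_\lam$ lie in distinct columns of $U$. The labels down a column of $U$ thus come from strictly increasing rows of $U_\lam$, and no label has a larger row number in $U$ than in $U_\lam$. Since $r(\lam)\les r(\mu)$, every label has the same row number in both. Hence $U=U_\lam$.
\end{pf}

In the next proof we place a label in a corner lying between two other boxes, a device familiar from the theory of dual equivalence \cite{Haiman}.

\begin{proposition}\label{corners}
If $y\approx w$ and $B(y)\neq B(w)$, then $b/a=n-1$, and $y$ and $w$ are partners in $\Area_n$.
\end{proposition}

\begin{pf}
By Lemma~\ref{parabolic} with $I=K$, the bitableaux $B(y)$ and $B(w)$ arise from a single bitableau $U$, of shape $\mu$ say, by putting $n$ in distinct addable boxes $p$ and $p'$. The map $\psi$ changes neither the last entry of an element nor the insertion bitableau of the other entries, so it does not move the label $n$. By applying a power of $\psi$ to both $y$ and $w$, we may thus replace $U$ by any standard bitableau of shape $\mu$, while keeping $p$ and $p'$.

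No removable box of $\mu$ has value strictly between those of $p$ and $p'$. For we could put $n-1$ in such a box, and then by (\ref{value}) exactly one of $y$ and $w$ would have a descent at $n-1$. Now list the addable and removable boxes of one component by increasing absolute value. They alternate, beginning with the addable box in the first column. It follows that $p$ and $p'$ lie in different components, and that each lies in the first column. In particular $y(n)$ and $w(n)$ have opposite signs. As $\rxi(y)=\rxi(w)$, this forces $b/a=n-1$.

It remains to show that neither component of $\mu$ has two or more columns. Suppose that one does. Exchanging $y$ and $w$ if necessary, we may assume that $p$ is added to this component. Choose $U$ with $n-1$ and $n-2$ at the feet of its last and second last columns, and let $*$ denote the Knuth move at $n-2$. By Lemma~\ref{feet}, we have $w^*=ws_{n-1}$.

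Lemma~\ref{parabolic} gives $B(\pr_J(y))=B(\pr_J(w))$. So by (K2), $y^*$ is defined and $B(\pr_J(y^*))=B(\pr_J(w^*))$. By (K1), a power of $\ep$ that takes the former tableau to the latter sends $y$ to $y^*$ and $w$ to $w^*$. Hence $\rxi(y^*)=\rxi(w^*)$. But the last three entries of $y$ share a sign, so $y^*(n-1)$ has the sign of $y(n)$, whereas $w^*(n-1)=w(n)$ has the opposite sign. This is a contradiction.
\end{pf}

\begin{theorem}\label{main}
Suppose that $b/a\ges n-1$, and let $y,w\in W_n$. The following are equivalent:
\begin{itemize}
\item[(i)] $y\sim_Lw$;
\item[(ii)] $y\approx w$;
\item[(iii)] either $B(y)=B(w)$, or $b/a=n-1$ and $y,w$ are partners in $\Area_n$.
\end{itemize}
\end{theorem}

\begin{pf}
Corollary~\ref{easy} shows that (i) implies (ii), and Proposition~\ref{corners} that (ii) implies (iii). By Proposition~\ref{fibre}, it remains to prove that partners $y$ and $w$ lie in one left cell when $b/a=n-1$.

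The numbers $\ell_t(y)$ and $\ell_t(w)$ differ by one and $n\ges2$, so we may assume that $1\les\ell_t(y)\les n-1$. The fibre of $B$ containing $y$ lies in the left cell of $y$ by Proposition~\ref{fibre}, and is not the whole cell by Proposition~\ref{notcell}. So there is some $z\sim_Ly$ with $B(z)\neq B(y)$. Since (i) implies (iii), $z$ is a partner of $y$. Then $z$ and $w$ are elements of $\Area_n$ with the same signs, so $B(z)=B(w)$. By Proposition~\ref{fibre}, we have $w\sim_Lz\sim_Ly$.
\end{pf}

Condition (iii) recovers Howse's description of the intermediate left cells.

\begin{corollary}
On passing from $b/a>n-1$ to $b/a=n-1$, the $2^n$ left cells in $\Area_n$ merge in pairs, according to the signs of their first $n-1$ entries. All other left cells are unchanged.
\end{corollary}

\end{document}
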